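\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Determinantal Representations and the Sturm Sequence]{Rational Determinantal Representations and the Sturm Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Netzer, Plaumann and Thom proved that a square-free real-zero polynomial can be written as $\det(I+\cM)$, with $\cM$ a symmetric matrix of homogeneous rational functions of degree one. We give a short proof that does not need square-freeness. It uses division with remainder and Artin's theorem on nonnegative polynomials, and writes down the matrix in a single formula. We also recover the two theorems of these authors on decompositions of the Hermite matrix.
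\end{abstract}

\maketitle

\section*{Introduction}

Let $x=(x_1,\dots,x_n)$. We call $p\in\R[x]$ a \emph{real-zero polynomial} if $p(0)=1$ and, for each $a\in\R^n$, all zeros of $p(sa)\in\R[s]$ are real. If $\cM$ is a symmetric matrix of linear forms, then $\det(I+\cM)$ has this property, because real symmetric matrices have real eigenvalues. Not every real-zero polynomial arises in this way. Netzer, Plaumann and Thom \cite{npt} discovered that the obstruction disappears when the entries of $\cM$ may have denominators.

Their proof goes through the Hermite matrix of $p$. This matrix is positive semidefinite by Hermite's theorem, and so it is a sum of squares by the matrix version of Artin's theorem \cite{gori}. The decomposition is then made homogeneous. Newton's identities show that the companion matrix is self-adjoint for the Hermite form, and the decomposition carries it to a symmetric matrix. Sylvester's determinant identity and a computation with gradings finish the argument.

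Our aim is a proof that needs none of these steps. In Section~\ref{sec:sturm} we run the Euclidean algorithm and count sign changes, which gives a three-term recurrence with positive coefficients $b_i$. In Section~\ref{sec:rat} we choose orthogonal vectors of squared lengths $b_1\cdots b_i$ and write down a symmetric matrix that acts on them by this recurrence. The whole argument takes about a page. The only result it quotes is Artin's theorem for a single polynomial. No proof can do with less, since that theorem follows in a few lines from the one being proved (Remarks~\ref{rem}(3)). We obtain the statement from the introduction of \cite{npt}, without its hypothesis that $p$ be square-free:

\begin{theorem*}
Every real-zero polynomial $p\in\R[x]$ equals $\det(I+\cM)$ for some symmetric matrix $\cM$ over $\R(x)$ whose entries are homogeneous of degree~$1$.
\end{theorem*}

\noindent This is Theorem~\ref{thm:rat}, with $\cM$ replaced by $-\cM$. A rational function is \emph{homogeneous of degree $e$} if it is zero or a quotient of forms $f/g$ with $\deg f-\deg g=e$.

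Theorems 2.5 and 3.1 of \cite{npt} make further assertions about a \emph{prescribed} decomposition of the Hermite matrix. Section~\ref{sec:hermite} gives short proofs of both. It is not used in the proof of the Theorem.

\section*{Known results}

\begin{itemize}
\item Denominators are unnecessary for $n=2$, by Helton and Vinnikov \cite{hevi}. In general they are needed even if $p$ may be replaced by a power, as Br\"and\'en showed \cite{bran}. Kummer \cite{kumbez} removes them in the strictly hyperbolic case, at the cost of an extra factor.

\item Krakowski \cite{krak} proved that if a monic polynomial over a field of characteristic $\neq2$ splits in every real closure, then one of its powers is the characteristic polynomial of a symmetric matrix. Proposition~\ref{prop} is a close relative, and can be deduced from this result by Tarski's transfer principle and restriction to a cyclic subspace. For versions over rings see Kummer \cite{kumeig} and Hanselka \cite{hans}, who work with B\'ezout matrices and trace forms.

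\item Lemma~\ref{lem} is Sturm's classical argument. Over $\R$ it is the standard way to find a symmetric tridiagonal matrix with given characteristic polynomial; see Schmeisser \cite{schm} and Quarez \cite{qu}. That matrix has entries $\sqrt{b_i}$, which are not available over a function field. Quarez also explains how the Sturm sequence is related to the Hermite matrix.

\item The idea of using sums of squares to pass to a larger space, and extending an operator by zero there, underlies the formula in \cite[Theorem 3.1]{npt}. Our contribution is to apply it directly to the Sturm recurrence, where positivity concerns only scalars and symmetry is visible from the formula.
\end{itemize}

\section{The Sturm sequence}\label{sec:sturm}

In this section we divide with remainder over a field $K$ of real rational functions in $m\ge0$ variables. A statement holds \emph{generically} if it holds at all points of $\R^m$ outside the zero set of some nonzero polynomial. A monic $P\in K[t]$ is \emph{real-rooted} if generically all its zeros are real.

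\begin{lemma}\label{lem}
Let $P\in K[t]$ be monic, irreducible and real-rooted, of degree $d$. There are monic polynomials $P_0,\dots,P_d=P$ in $K[t]$ with $\deg P_i=i$, elements $a_0,\dots,a_{d-1}\in K$, and generically positive $b_1,\dots,b_{d-1}\in K$ such that
\begin{equation}\label{eq:rec}
tP_i=P_{i+1}+a_iP_i+b_iP_{i-1}\qquad(0\le i<d),
\end{equation}
where the last term is omitted for $i=0$.
\end{lemma}

\begin{proof}
Put $P_d=P$ and $P_{d-1}=P'/d$. These are coprime in $K[t]$, so generically $P$ has $d$ distinct real zeros. By Rolle's theorem, the following holds for $i=d-1$: generically, the zeros $\lambda_j$ of $P_{i+1}$ and $\mu_j$ of $P_i$ are real and satisfy
\[
\lambda_0<\mu_1<\lambda_1<\dots<\mu_i<\lambda_i .
\]
Suppose it holds for some $i\ge1$, and divide:
\[
P_{i+1}=(t-a_i)P_i-R,\qquad \deg R<i.
\]
At a generic point, $R(\mu_j)=-P_{i+1}(\mu_j)$ has sign $(-1)^{i-j}$. So $R$ has a zero in each of the $i-1$ intervals $(\mu_j,\mu_{j+1})$. It therefore has degree $i-1$ and no other zeros, and its leading coefficient $b_i$ is positive because $R(\mu_i)>0$. Thus $P_{i-1}=R/b_i$ satisfies \eqref{eq:rec}, and the interlacing holds for $i-1$. The process ends with $P_0=1$, and we define $a_0$ by $P_1=t-a_0$.
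\end{proof}

\section{Rational representations of degree one}\label{sec:rat}

We now turn the recurrence into a symmetric matrix. Artin's theorem \cite{artin} states that a real polynomial which is nonnegative on $\R^m$ is a sum of squares in $K$. Since $f/g=fg/g^2$, the same is true of every generically positive element of $K$.

\begin{proposition}\label{prop}
Let $P\in K[t]$ be monic and real-rooted, of degree $d$. For some $k\ge d$ there is a symmetric $N\in K^{k\times k}$ with $\det(tI-N)=t^{k-d}P$.
\end{proposition}

\begin{proof}
Monic factors of $P$ are real-rooted, so by taking block diagonal sums we may assume that $P$ is irreducible. Apply Lemma~\ref{lem}, and put $c_0=1$ and $c_i=b_1\cdots b_i$. By Artin's theorem, each $c_i$ equals $u_i^Tu_i$ for a column vector $u_i$ over $K$. Place $u_0,\dots,u_{d-1}$ in disjoint sets of coordinates of one space $K^k$, so that they are pairwise orthogonal and linearly independent. Put $u_d=0$ and define the symmetric matrix
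\begin{equation}\label{eq:N}
N=\sum_{i=0}^{d-1}\frac{a_i\,u_iu_i^T+u_{i+1}u_i^T+u_iu_{i+1}^T}{c_i}.
\end{equation}
Orthogonality and $c_i/c_{i-1}=b_i$ give
\[
Nu_i=u_{i+1}+a_iu_i+b_iu_{i-1}\qquad(0\le i<d),
\]
again without the last term for $i=0$. This is the recurrence \eqref{eq:rec}. Hence $N$ acts on the span of the $u_i$ as multiplication by $t$ acts on $K[t]/(P)$ in the basis $P_0,\dots,P_{d-1}$, with characteristic polynomial $P$. Since $N$ maps all of $K^k$ into this span, the remaining factor of $\det(tI-N)$ is $t^{k-d}$.
\end{proof}

\begin{theorem}\label{thm:rat}
Let $p\in\R[x]$ be a real-zero polynomial. Then $p=\det(I-\cM)$ for a symmetric matrix $\cM$ over $\R(x)$ with entries homogeneous of degree $1$.
\end{theorem}

\begin{proof}
Let $d=\deg p$, $K=\R(y_2,\dots,y_n)$ and $y=(1,y_2,\dots,y_n)$. The polynomial $P(t)=t^dp(y/t)\in K[t]$ is monic of degree $d$ since $p(0)=1$. It is real-rooted, since its nonzero zeros are the reciprocals of the zeros of $p(sy)$. The matrix $N$ from Proposition~\ref{prop} satisfies
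\[
\det(I-sN)=s^dP(1/s)=p(sy).
\]
Substitute $s=x_1$ and $y_j=x_j/x_1$. Then $sy=x$, and
\[
\cM=x_1\,N(x_2/x_1,\dots,x_n/x_1)
\]
has the required properties.
\end{proof}

\begin{remarks}\label{rem}
(1) At a generic point, the unit vectors $u_i/\sqrt{c_i}$ identify the action of $N$ on their span with the usual tridiagonal matrix, which has $a_i$ on the diagonal and $\sqrt{b_i}$ next to it. The square roots cancel in \eqref{eq:N}.

(2) By Pfister \cite{pf}, every sum of squares in $\R(y_2,\dots,y_n)$ is a sum of $2^{n-1}$ squares. So if $d\ge 1$, the matrix $\cM$ can be taken of size at most $2^{n-1}d$.

(3) Theorem~\ref{thm:rat} implies Artin's theorem. The auxiliary polynomial below is that of Cao and Wang \cite[Proposition 3.2]{cw}, up to inessential changes. It suffices to treat a nonnegative form $f$ of degree $2e>0$. Put
\[
\rho=x^Tx,\qquad h(t)=\prod_{j=1}^e(t^2-j\rho),\qquad P(t)=h(t)^2-\varepsilon\rho^ef .
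\]
On the unit sphere, $h$ is a fixed polynomial with simple real zeros. For small $\varepsilon>0$, both $h\pm\sqrt{\varepsilon f}$ therefore have only real zeros there. As $P$ is homogeneous in $(x,t)$, it follows that $p=P(1)$ is a nonconstant real-zero polynomial. Write $p=\det(I-\cM)$ as in the theorem. At a generic point, $\cM$ is diagonalizable and its nonzero eigenvalues are zeros of $P$, so $P(\cM)\cM=0$. A nonzero column $v$ of $\cM$ thus satisfies
\[
\varepsilon\rho^ef\cdot v^Tv=\bigl(h(\cM)v\bigr)^T\bigl(h(\cM)v\bigr).
\]
Hence $f$ is a quotient of sums of squares in $\R(x)$, and so a sum of squares.
\end{remarks}

\begin{example}
Let $n\ge2$, $\rho=x^Tx$, and let $g$ be a cubic form with $g^2\le\rho^3$. Then $p=1-3\rho-2g$ is a real-zero polynomial. We can run the construction directly over $\R(x)$, starting from $P=t^3-3\rho t-2g$. We find $P_2=t^2-\rho$, $P_1=t+g/\rho$, and
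\[
a_0=-g/\rho,\quad a_1=g/\rho,\quad a_2=0,\quad b_1=(\rho^3-g^2)/\rho^2,\quad b_2=2\rho .
\]
Write $\rho^3-g^2=w^Tw$, where the entries of $w$ are homogeneous rational functions of degree $3$, and put $E=ww^T/(w^Tw)$. With $u_0=1$, $u_1=w/\rho$ and $u_2=\sqrt2\,(x\otimes w)/\rho$, formula \eqref{eq:N} gives $p=\det(I-\cM)$ for
\[
\cM=\begin{pmatrix}
-g/\rho & w^T/\rho & 0\\
w/\rho & (g/\rho)E & \sqrt2\,x^T\otimes E\\
0 & \sqrt2\,x\otimes E & 0
\end{pmatrix}.
\]
\end{example}

\section{The Hermite matrix}\label{sec:hermite}

In this section we recover the statements of \cite{npt} that involve the Hermite matrix. Let $p=p_0+\dots+p_d$ be a square-free real-zero polynomial of degree $d\ge1$, with $p_i$ homogeneous of degree $i$, and put $P=\sum_ip_it^{d-i}$. The homogenization $P$ is square-free in $\R[x,t]$, hence in $\R(x)[t]$ by Gauss's lemma. At a generic $a\in\R^n$ its zeros $\lambda_1,\dots,\lambda_d$ are thus real, distinct and nonzero.

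The \emph{Hermite matrix} $\cH$ is the $d\times d$ matrix with entries $\cH_{ij}=\sum_\ell\lambda_\ell^{i+j-2}$, which are forms in $x$ of degree $i+j-2$. The \emph{companion matrix} $\cL$ has columns $e_2,\dots,e_d$ and $-(p_d,\dots,p_1)^T$. With $V=(\lambda_i^{j-1})_{i,j}$ and $\Lambda=\diag(\lambda_1,\dots,\lambda_d)$, these definitions give the classical identities
\begin{equation}\label{eq:V}
\cH(a)=V^TV,\qquad V\cL(a)=\Lambda V.
\end{equation}
Since $V$ is invertible, $\cH$ is invertible over $\R(x)$, and $\det(tI-\cL)=P$.

Parts (1) and (2) of the next theorem contain Theorems 3.1 and 2.5 of \cite{npt}, respectively.

\begin{theorem}
There are a nonzero form $q$ and a $k\times d$ matrix $\cQ$ over $\R[x]$ with $q^2\cH=\cQ^T\cQ$. For every such pair the following hold.
\begin{enumerate}
\item The matrix $\cM=q^{-2}\cQ\cL\cH^{-1}\cQ^T$ is symmetric, its entries are homogeneous of degree $1$, and $\det(I-\cM)=p$.
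\item If a $k\times k$ matrix $\cM$ over $\R[x]$ satisfies $\cM\cQ=\cQ\cL$, then $p$ divides $\det(I-\cM)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For existence we adapt the trace computation of \cite[Theorem 1.6]{npt}. Let $S$ be a matrix as in Theorem~\ref{thm:rat}. At a generic point its nonzero eigenvalues are $\lambda_1,\dots,\lambda_d$, and $\Pi=I-P(S)/p_d$ is the orthogonal projection onto its range. Hence
\[
\cH_{ij}=\tr\bigl((\Pi S^{i-1})^T\,\Pi S^{j-1}\bigr).
\]
The entries of all $\Pi S^{j-1}$ are homogeneous, so some form $q$ is a common denominator. List the entries of $q\Pi S^{j-1}$ as the $j$-th column of $\cQ$.

(1) At a generic point $a$ put $W=q(a)^{-1}\cQ(a)V^{-1}$. By \eqref{eq:V},
\[
W^TW=I,\qquad \cM(a)=W\Lambda W^T.
\]
So $\cM(a)$ is symmetric, with eigenvalues $\lambda_1,\dots,\lambda_d$ and $k-d$ zeros. This gives $\det(I-\cM(a))=\prod_i(1-\lambda_i)=p(a)$.

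The squares of the entries in column $j$ of $\cQ$ add up to the form $q^2\cH_{jj}$. Terms of highest or lowest degree cannot cancel in a sum of squares, so these entries are forms of degree $\deg q+j-1$. Replacing $a$ by $sa$, with $s\neq0$, therefore multiplies column $j$ of both $\cQ/q$ and $V$ by $s^{j-1}$. This leaves $W$ unchanged and multiplies $\Lambda$ by $s$. Thus $\cM(sa)=s\cM(a)$.

(2) Since $\cQ^T\cQ$ is invertible over $\R(x)$, the columns of $\cQ$ are linearly independent. Their span is invariant under $\cM$, which acts on it by the matrix $\cL$. So $P$ divides $\det(tI-\cM)$ in $\R(x)[t]$, and even in $\R[x][t]$ because $P$ is monic. Now set $t=1$.
\end{proof}

\end{document}
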